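\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A character-free proof of the non-linear Roth-type theorem in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewko recently showed that a subset of a finite field of odd order $q$ with at least $Cq^{5/6}$ elements contains a progression $(x,x+y,x+y^2)$ with $y\neq0$. We give a short elementary proof, with $C=2$. It uses no Fourier analysis, Gauss sums or Weil estimates. The only ingredients are the Cauchy--Schwarz inequality, a change of variables, and the fact that two points determine a line.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F_q$ is a finite field of odd order $q$, not necessarily prime. The purpose of this note is to give an elementary proof of the following theorem:

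\begin{theorem}\label{thm:main}
Every set $A\subset F_q$ with $|A|\geq 2q^{5/6}$ contains three distinct elements of the form $x$, $x+y$, $x+y^2$.
\end{theorem}

With an unspecified constant in place of $2$, and with $y\neq0$ in place of distinctness, this is the main theorem of Lewko \cite{L}. For prime fields, the earlier exponents were $\frac{14}{15}$, due to Bourgain and Chang \cite{BC}, $\frac{11}{12}$, due to Dong, Li and Sawin \cite{DLS}, and $\frac78$, due to Kavrut and Wu \cite{KW}. Peluse \cite{P1,P2} obtained power savings for more general polynomial progressions. The proofs in \cite{DLS,KW} depend on Katz's bounds for exponential sums in several variables. Lewko's proof is considerably lighter: it takes an additive Fourier transform, evaluates Gauss sums twice, diagonalizes the resulting kernel with multiplicative characters, and bounds the eigenvalues by Weil's estimate for mixed character sums. It thus still rests on the Riemann hypothesis for curves. The proof below needs none of these steps and quotes no external result.

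Like \cite{BC,DLS,KW,L}, we obtain the progression from an estimate for a bilinear average. Variables of summation range over $F_q$ unless restricted. For $f:F_q\to\mathbb C$, write
$$
\mathbb E[f]=\frac1q\sum_x f(x),\qquad
\|f\|_{\ell^2}=\Big(\sum_x|f(x)|^2\Big)^{1/2},\qquad
\|f\|_2=q^{-1/2}\|f\|_{\ell^2},
$$
and set
$$
\mathcal A(f_1,f_2)(x)=\frac1q\sum_y f_1(x+y)f_2(x+y^2).
$$
We recover the estimate \cite[Theorem 1.2]{L} in full, with an explicit constant:

\begin{theorem}\label{thm:bilinear}
For all $f_1,f_2:F_q\to\mathbb C$,
$$
\|\mathcal A(f_1,f_2)-\mathbb E[f_1]\mathbb E[f_2]\|_2\leq 6^{1/4}q^{-1/4}\|f_1\|_2\|f_2\|_2 .
$$
\end{theorem}

The passage from such an estimate to progressions goes back to \cite{BC}.

\begin{lemma}\label{lem:reduce}
Theorem \ref{thm:main} follows from Theorem \ref{thm:bilinear}.
\end{lemma}

\begin{proof}
Put $\alpha=|A|/q\geq2q^{-1/6}$, and let $N$ be the number of pairs $(x,y)$ with $x,x+y,x+y^2\in A$. Since $\|1_A\|_2=\alpha^{1/2}$, Cauchy--Schwarz and Theorem \ref{thm:bilinear} give
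$$
q^{-2}N=\mathbb E[1_A\,\mathcal A(1_A,1_A)]
\geq\alpha^3-6^{1/4}q^{-1/4}\alpha^{3/2}
\geq\big(1-6^{1/4}2^{-3/2}\big)\alpha^3\geq\frac{\alpha^3}3 .
$$
Hence $N\geq\frac13q\alpha^2|A|\geq\frac43q^{2/3}|A|>2|A|$. At most $2|A|$ of the pairs have $y\in\{0,1\}$, and any other pair gives three distinct elements.
\end{proof}

\section{Acknowledgments and Use of Artificial Intelligence}

Apart from the constants, Theorems \ref{thm:main} and \ref{thm:bilinear} are Lewko's. The proof given here also borrows two standard ideas. The first is to control a matrix by a sum over four-cycles, as in the theory of quasirandom graphs \cite{CGW}. For its application to polynomials in two variables see Tao \cite[Section 1.2]{T}, whose work follows that of Bukh and Tsimerman \cite{BT}. Peluse \cite{P1} likewise approaches polynomial progressions by applying Cauchy--Schwarz in physical space. Those papers then turn to algebraic geometry. The second idea is the computation of a second moment over all lines in the plane, which appears in Bourgain, Katz and Tao \cite{BKT} and is developed by Murphy and Petridis \cite{MP}.

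What appears to be new is the identity \eqref{eq:key}, which turns the four-cycle sum for this problem into a second moment over lines. The argument was found, and this note was written, by an AI system.

\section{Reduction to a four-cycle estimate}

Let $P(a,b)=a+(b-a)^2$, so that our progressions are the triples $(a,b,P(a,b))$. For $g:F_q\to\mathbb C$, the four-cycle sum of the matrix with entries $g(P(a,b))$ is
\begin{equation}\label{eq:S}
\begin{aligned}
S(g)&:=\sum_{b,b'}\Big|\sum_a g(P(a,b))\overline{g(P(a,b'))}\Big|^2\\
&\phantom{:}=\sum_{a,a',b,b'}g(P(a,b))\,g(P(a',b'))\,\overline{g(P(a,b'))\,g(P(a',b))}.
\end{aligned}
\end{equation}
In the next section we prove the following bound.

\begin{proposition}\label{prop:cycle}
If $\mathbb E[g]=0$, then $S(g)\leq6q\|g\|_{\ell^2}^4$.
\end{proposition}

To deduce Theorem \ref{thm:bilinear}, take $g=f_2-\mathbb E[f_2]$. Then $\mathbb E[g]=0$, $\|g\|_2\leq\|f_2\|_2$, and
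$$
\mathcal A(f_1,f_2)(a)-\mathbb E[f_1]\mathbb E[f_2]=\frac1q\sum_b f_1(b)g(P(a,b)).
$$
We expand the square and apply Cauchy--Schwarz in $(b,b')$, followed by the proposition:
\begin{align*}
\|\mathcal A(f_1,f_2)-\mathbb E[f_1]\mathbb E[f_2]\|_2^2
&=q^{-3}\sum_{b,b'}f_1(b)\overline{f_1(b')}\sum_a g(P(a,b))\overline{g(P(a,b'))}\\
&\leq q^{-3}\|f_1\|_{\ell^2}^2\,S(g)^{1/2}\\
&\leq 6^{1/2}q^{-1/2}\|f_1\|_2^2\|f_2\|_2^2 .
\end{align*}
This is the required estimate.

\section{Proof of Proposition \ref{prop:cycle}}

\begin{proof}
Put $G(t,s)=g(t+s)g(t-s)$. As $q$ is odd, $(t,s)\mapsto(t+s,t-s)$ is a bijection of $F_q^2$, so
\begin{equation}\label{eq:G}
\sum_{t,s}G(t,s)=0,\qquad \sum_{t,s}|G(t,s)|^2=\|g\|_{\ell^2}^4 .
\end{equation}

We begin by pairing the opposite edges of each four-cycle. In \eqref{eq:S}, make the invertible linear substitution
$$
a=x+h,\qquad a'=x-h,\qquad b=x+\tfrac z2+k,\qquad b'=x+\tfrac z2-k,
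$$
and then replace the variable $x$ by $w=x+\frac{z^2}4+h^2+k^2$. For signs $\varepsilon,\eta\in\{1,-1\}$ we have
\begin{align*}
P\big(x+\varepsilon h,\;x+\tfrac z2+\eta k\big)
&=x+\varepsilon h+\big(\tfrac z2+\eta k-\varepsilon h\big)^2\\
&=w-2\varepsilon\eta hk+\varepsilon(1-z)h+\eta zk .
\end{align*}
Thus $P(a,b)$ and $P(a',b')$ are $t\pm s$, while $P(a,b')$ and $P(a',b)$ are $t'\pm s'$, where
\begin{equation}\label{eq:ts}
\begin{aligned}
t&=w-2hk, &\qquad s&=(1-z)h+zk,\\
t'&=w+2hk, &\qquad s'&=(1-z)h-zk.
\end{aligned}
\end{equation}
In this notation,
$$
S(g)=\sum_z S_z,\qquad\text{where}\qquad S_z=\sum_{w,h,k}G(t,s)\overline{G(t',s')}.
$$
The point of the substitution is that $s^2-s'^2=4z(1-z)hk$ and $t'-t=4hk$. Hence
\begin{equation}\label{eq:key}
s^2+\lambda t=s'^2+\lambda t'
\end{equation}
with $\lambda=z(1-z)$. That is, the points $(t,s^2)$ and $(t',s'^2)$ lie on a line whose slope depends only on $z$.

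First suppose that $z\in\{0,1\}$. Then $s=h$ or $s=k$, so the map $(w,h,k)\mapsto(t,s)$ takes each value exactly $q$ times. The same is true of $(w,h,k)\mapsto(t',s')$. By Cauchy--Schwarz and \eqref{eq:G}, we get $|S_z|\leq q\|g\|_{\ell^2}^4$.

Now suppose that $z\notin\{0,1\}$. Then $(h,k)\mapsto(s,s')$ is invertible, so $(w,h,k)\mapsto(t,s,s')$ is a bijection of $F_q^3$. Moreover, since $\lambda\neq0$, equation \eqref{eq:key} determines $t'$ from $(t,s,s')$. Therefore \eqref{eq:ts} produces each solution $(t,s,t',s')$ of \eqref{eq:key} exactly once. It follows that $S_z=Q(z(1-z))$, where for any $\lambda\in F_q$ we define
$$
Q(\lambda):=\sum_{\substack{t,s,t',s'\\ s^2+\lambda t=s'^2+\lambda t'}}G(t,s)\overline{G(t',s')}
=\sum_\mu\Big|\sum_{\substack{t,s\\ s^2+\lambda t=\mu}}G(t,s)\Big|^2 .
$$
Every $Q(\lambda)$ is nonnegative, and $z(1-z)$ takes each value at most twice. Combining the two cases, we obtain
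\begin{equation}\label{eq:complete}
S(g)\leq2q\|g\|_{\ell^2}^4+2\sum_\lambda Q(\lambda).
\end{equation}

Finally, fix $(t,s,t',s')$ and count the $\lambda$ that satisfy the linear equation \eqref{eq:key}. If $t\neq t'$, there is exactly one. If $t=t'$, there are $q$ when $s'=\pm s$ and none otherwise. Hence
$$
\sum_\lambda Q(\lambda)
=\Big|\sum_{t,s}G(t,s)\Big|^2-\sum_t\Big|\sum_sG(t,s)\Big|^2
+q\sum_{t,s}\ \sum_{s'\in\{s,-s\}}G(t,s)\overline{G(t,s')},
$$
where the first two terms together account for $t\neq t'$. The first term vanishes by \eqref{eq:G}, and the second may be discarded because of its sign. Since $G(t,-s)=G(t,s)$, the third is at most $2q\|g\|_{\ell^2}^4$. Inserting this in \eqref{eq:complete} gives $S(g)\leq6q\|g\|_{\ell^2}^4$.
\end{proof}

\section{Lower bounds and examples}

Two remarks show the limits of the method. Neither is needed above.

First, Proposition \ref{prop:cycle} is sharp up to its constant for every $q$ and every $g$. Keeping only the terms $b=b'$ in the first line of \eqref{eq:S} and applying Cauchy--Schwarz, we find
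$$
S(g)\geq\frac1q\Big(\sum_{a,b}|g(P(a,b))|^2\Big)^2
=\frac1q\Big(\sum_{a,y}|g(a+y^2)|^2\Big)^2=q\|g\|_{\ell^2}^4 .
$$

Second, the usual subfield example shows that the exponent $\frac14$ in Theorem \ref{thm:bilinear} cannot be increased for general $q$. Let $q$ be a square, let $L$ be the subfield of order $q^{1/2}$, and let $f=1_L$. Then $\mathbb E[f]=\|f\|_2^2=q^{-1/2}$, and $\mathcal A(f,f)=q^{-1/2}$ on $L$. Counting only the points of $L$ gives
$$
\|\mathcal A(f,f)-\mathbb E[f]^2\|_2\geq(1-q^{-1/2})\,q^{-1/4}\|f\|_2^2 .
$$

These remarks do not show that the exponent $\frac56$ in Theorem \ref{thm:main} is optimal. For comparison, Lewko \cite[Theorem 5.1]{L} constructs progression-free sets of size $q^{2/3}$ when $q$ is a cube.

\end{document}
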